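\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tharm}{t_{\mathrm{harm}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}

\title{Meeting times of Markov chains and collisions on finite combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the meeting time of two independent copies of a Markov chain on $N$ states with the hitting times of a single copy. In 1991, Aldous bounded the meeting time of a reversible chain by a harmonic mean of hitting times, and asked whether this bound always has the correct order. Using finite combs, we show that it does not. We also determine by how much it can fail: the worst ratio is $N^{1+o(1)}$ for reversible chains and $N^{1/3+o(1)}$ for graphs of bounded degree. We then prove that two stationary copies of any reversible chain meet no later than they find an independent stationary target with probability at least $1/27$. The existence of such a constant was left open by Addario-Berry, Oliveira, Peres, and Sousi. Finally, we confirm Aldous' conjecture that without reversibility the meeting time is at most of order $N$ times the maximal hitting time.
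\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the time needed by two independent copies of a finite Markov chain to collide. This quantity governs coalescing random walks and the voter model, see~\cite[Chapter 14]{AF}. Since it is defined through the product chain, it is harder to compute than the hitting times of a single copy, and a classical problem is to express it in terms of the latter. \medskip

On infinite graphs, collisions and hitting can behave very differently. On the comb over $\mathbb{Z}$ a single walk visits every vertex infinitely often, whereas two walks collide only finitely often~\cite{KP}. De Ambroggio, Nitzschner, and Scali~\cite{DNS} located the onset of this phenomenon for combs over planar graphs. Their approach is to treat the teeth as a clock for the walk on the base. Information on the clock bounds a time-truncated Green kernel, and this in turn bounds the heat kernel. \medskip

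Our main purpose is to carry this approach over to finite chains, where it resolves a problem of Aldous~\cite{Ald} on the order of the meeting time. We also treat two further questions that compare meeting with hitting, one from~\cite{AOPS} and a second one from~\cite{Ald}. \medskip

To state the results, let $X$ and $Y$ be independent copies of an irreducible continuous-time Markov chain on a set $V$ with $2\le N<\infty$ elements and stationary law $\pi$. Write $H_x=\inf\{t\ge0: X_t=x\}$ and $M=\inf\{t \ge 0: X_t=Y_t\}$, and set
\begin{equation}
\thit=\max_{x,y \in V}\EE_x[H_y], \qquad \tmeet=\max_{x,y\in V}\EE_{x,y}[M].
\end{equation}
Let $\tmix$ be the first time at which the law of $X$ is within total variation distance $1/(2e)$ of $\pi$, for every starting point. For reversible chains, Aldous~\cite{Ald} proved that
\begin{equation}\label{eq:Aldous}
\tmeet\le C\,\tharm, \qquad \text{where}\quad \tharm=\Big(\sum_{x\in V}\frac{\pi(x)}{\tmix\vee \EE_\pi[H_x]}\Big)^{-1}
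\end{equation}
and $C$ is universal. He raised the question whether $\tharm\le C\,\tmeet$ holds as well, in which case $\tharm$ would be a formula for the meeting time up to constants. The answer is negative. In Theorem~\ref{thm:harm} we show that
\begin{equation}\label{eq:main1}
\begin{minipage}{0.8\textwidth}
the largest value of $\tharm/\tmeet$ over reversible chains with at most $N$ states is $N^{1+o(1)}$. Over simple random walks on graphs with at most $N$ vertices and degrees bounded by a fixed $d\ge4$, it is $N^{1/3+o(1)}$.
\end{minipage}
\end{equation}
In both cases our upper and lower bounds differ by a power of $\log N$. \medskip

Our second result compares meeting and hitting within a single experiment. Consider three independent stationary copies $X,Y,Z$ of a reversible chain, run at speeds $s_X,s_Y,s_Z\ge 0$ with $s_X+s_Y>0$. Let $p$ be the probability that $X$ and $Y$ meet no later than either of them meets $Z$. Addario-Berry, Oliveira, Peres, and Sousi~\cite{AOPS} bounded $p$ from below uniformly over \emph{transitive} chains, and showed that transitivity cannot be dropped for the speeds $(1,0,1)$. For the speeds $(1,1,0)$, where $Z$ is a fixed random target, they conjectured that $p\ge 1/3$ for every reversible chain, and pointed out that no positive universal lower bound was known. Theorem~\ref{thm:three} decides for which speeds such a bound exists:
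\begin{equation}\label{eq:main2}
\begin{minipage}{0.8\textwidth}
the infimum of $p$ over all reversible chains is positive if and only if $s_Xs_Y>0$ or $s_Z=0$. For the speeds $(1,1,0)$ one always has $p\ge 1/27$.
\end{minipage}
\end{equation}
We do not reach the conjectured constant $1/3$. \medskip

Lastly, we drop reversibility. For the walk that moves clockwise at rate one around a cycle of length $N$, one has $\thit=N-1$ and $\tmeet=\frac12\lfloor N^2/4\rfloor$. Aldous~\cite{Ald} conjectured that this example is extremal in order, that is, $\tmeet\le CN\thit$ for every chain. Let $\tcoal$ be the expected time until coalescing copies of the chain, one started from each state, have all merged. In Theorem~\ref{thm:nonrev} we obtain that
\begin{equation}\label{eq:main3}
\begin{minipage}{0.8\textwidth}
every irreducible chain satisfies $\tmeet\le 3(N-1)\thit$, and moreover $\tcoal\le 136(N-1)\thit$.
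\end{minipage}
\end{equation}

\textbf{Related work.} Besides~\cite{Ald}, bounds on meeting times in terms of hitting times were given by Coppersmith, Tetali, and Winkler~\cite{CTW} and in~\cite[Chapter 14]{AF}. Oliveira~\cite{Oli} proved that $\tcoal\le C\thit$ for reversible chains, by means of an estimate on the time needed to hit a moving target. The discrete-time analogue is due to Oliveira and Peres~\cite{OP}, and the relation between $\tcoal$ and $\tmeet$ on graphs is studied in~\cite{KMS}. All of these bounds assume reversibility. In the setting of~\eqref{eq:main2} with speeds $(1,1,0)$, the constant obtained in~\cite{AOPS} for transitive chains is $1/4$, which remains better than ours on that class. Collisions on infinite combs were first studied by Krishnapur and Peres~\cite{KP}. Phase transitions in the length of the teeth were found by Barlow, Peres, and Sousi~\cite{BPS}, and more recently in~\cite{DNS,DNNS}. \medskip

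\textbf{Strategy of the proof.} The probability of observing an event is the expected number of its occurrences, divided by their expected number given that there is one. In~\cite{KP,BPS,DNS} this identity is used to show that collisions are unlikely. We apply it in the opposite direction, on the base of a finite comb. A walk that reaches a base vertex returns to it many times, so first visits are rare and hitting times are long. Two walks that collide on the base are desynchronized by the teeth and seldom return simultaneously, so first collisions are comparatively frequent. The harmonic mean misses this difference. \medskip

To quantify the effect we need heat kernel bounds on the base. We obtain them along the route of~\cite[Lemmas 4.3 and 4.4]{DNS}, from the clock to the truncated Green kernel to the heat kernel; the last step also appears in~\cite[Lemma 4.4]{BPS}. In~\cite{DNS} the clock is controlled by concentration estimates. We truncate at an exponential time instead, so that each tooth acts as a resistor to a cemetery and can be handled with a flow. \medskip

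The proof of~\eqref{eq:main2} also rests on a comparison of the heat kernel with the truncated Green kernel. We choose a time scale on which $X$ and $Y$ meet with a small probability $\varepsilon$. The comparison shows that this meeting occurs and is preceded by a meeting with $Z$ with probability only $O(\varepsilon^{3/2})$. For~\eqref{eq:main3} the spectral theorem is not available. We replace it by Nash's differential inequality (see~\cite{DSC} for its use on finite chains), which only involves the symmetrized network. This gives a non-reversible version of Oliveira's moving target estimate, after which his argument for coalescence can be followed. \medskip

\textbf{Organization and conventions.} Section~\ref{sec:notation} contains the background on kernels and resistances, together with a description of the meeting place. The statements~\eqref{eq:main1}, \eqref{eq:main2}, and~\eqref{eq:main3} are proved in Sections~\ref{sec:combs}, \ref{sec:three}, and~\ref{sec:nonrev}, respectively. A comparison lemma for coalescing particles is deferred to Appendix~\ref{app}. The letters $c$ and $C$ stand for positive universal constants, not necessarily the same at each occurrence.

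\section{Notation and useful results on Markov chains}\label{sec:notation}

The facts recalled before Lemma~\ref{lem:pair} are standard, and can be found in~\cite{AF,LP}. \medskip

\textbf{Networks.} We denote the jump rates by $Q(x,y)$, their sum over $y\neq x$ by $Q(x)$, and the generator by $L$. Inner products and norms refer to $L^2(\pi)$, or to $L^2(\pi\otimes\pi)$ for functions of two variables. With every chain we associate the conductances and the Dirichlet form
\begin{equation}\label{eq:form}
\begin{split}
\kappa(x,y)&=\tfrac12\big(\pi(x)Q(x,y)+\pi(y)Q(y,x)\big),\\
\cE(f)&=\sum_{\{x,y\}}\kappa(x,y)\big(f(x)-f(y)\big)^2=-\langle f,Lf\rangle .
\end{split}
\end{equation}
The effective resistance of a connected network is a metric. By Thomson's principle it equals the least energy of a unit flow. Foster's theorem states that the sum over all edges of conductance times effective resistance is the number of vertices minus one.

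Suppose that the chain is reversible and that the edges of positive conductance form a tree. Let $S_{e,y}$ be the component not containing $y$ once the edge $e$ is deleted. Then
\begin{equation}\label{eq:tree}
\EE_x[H_y]=\sum_{e\,:\,x\in S_{e,y}}\frac{\pi(S_{e,y})}{\kappa(e)},\qquad\text{and hence}\qquad \EE_\pi[H_y]=\sum_e\frac{\pi(S_{e,y})^2}{\kappa(e)} .
\end{equation}

\textbf{Heat kernels and Green kernels.} The heat kernel and the Green kernel truncated at scale $T>0$ are
\[
q_t(x,y)=\frac{\PP_x(X_t=y)}{\pi(y)},\qquad g_T(x,y)=\int_0^\infty e^{-t/T}q_t(x,y)\,dt .
\]
From here until the end of Section~\ref{sec:three}, all chains are reversible. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $-L$, with orthonormal eigenfunctions $\varphi_1=1,\varphi_2,\dots,\varphi_N$. Then
\begin{equation}\label{eq:spectral}
q_t(x,y)=\sum_{i}e^{-\lambda_it}\varphi_i(x)\varphi_i(y),\qquad \EE_\pi[H_x]=\sum_{i\ge2}\frac{\varphi_i(x)^2}{\lambda_i}.
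\end{equation}
In particular $q_t(x,x)$ decreases to $1$, so that $g_t(x,x)\ge(1-e^{-1})\,t\,q_t(x,x)$. Together with the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{eq:HK}
q_t(x,x)\le\frac{2}{t}\,g_t(x,x),\qquad q_t(x,y)^2\le q_t(x,x)\,q_t(y,y).
\end{equation}
Add a cemetery $\partial$ to the network, joined to each $x\in V$ by the conductance $\pi(x)/T$, and let $R_T$ be the resulting effective resistance. Since $g_T$ is the Green kernel of this network grounded at $\partial$, we have
\begin{equation}\label{eq:res}
R_T(x,\partial)=g_T(x,x),\qquad R_T(x,y)=g_T(x,x)+g_T(y,y)-2g_T(x,y).
\end{equation}

The simple random walk on a finite connected graph jumps at total rate one. If $W$ is twice the number of edges, then $\pi(x)=\deg(x)/W$ and every edge has conductance $1/W$. Let $S$ be a connected set of $k$ vertices containing $x$. Send an amount $1/k$ from $x$ to each vertex of $S$ along a spanning tree of $S$, and from there to $\partial$. This defines a unit flow from $x$ to $\partial$ with
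\begin{equation}\label{eq:flow}
\text{energy at most } W(k+T/k).
\end{equation}

\textbf{Two independent chains.} Let $X$ and $Y$ be independent with speeds $a>0$ and $b\ge0$, meaning that their generators are $aL$ and $bL$. Let $\tau$ be an independent exponential time of mean $T$, and define
\begin{equation}\label{eq:hmu}
h(x,y)=\PP_{x,y}(M\le\tau),\qquad \mu(v)=\PP_{\pi,\pi}(M\le \tau,\ X_M=v),\qquad \varepsilon=\mu(V).
\end{equation}
We write $L_1$ and $L_2$ for $L$ acting on the first and second variable. The operator
\[
A=I-T(aL_1+bL_2)
\]
is self-adjoint and positive definite. The next lemma is the usual description of an equilibrium measure, specialized to the diagonal.

\begin{lem}\label{lem:pair}
For every $F:V^2\to\mathbb{R}$,
\begin{equation}\label{eq:pair}
\langle h,AF\rangle=\sum_{v}\mu(v)F(v,v).
\end{equation}
Moreover,
\begin{align}
h(x,y)&=\sum_v\mu(v)\,\EE\big[q_{a\tau}(x,v)\,q_{b\tau}(y,v)\big],\label{eq:lastexit}\\
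\varepsilon&=\min\big\{\langle F,AF\rangle : F(v,v)=1\text{ for all }v\in V\big\},\label{eq:var}\\
\mu(v)&\le\pi(v)^2\big(1+T(a+b)Q(v)\big).\label{eq:mubound}
\end{align}
\end{lem}

\begin{proof}
Put $G=AF$, so that $F(x,y)=\EE_{x,y}[G(X_\tau,Y_\tau)]$. We compute $\EE_{\pi,\pi}[G(X_\tau,Y_\tau);M\le\tau]$ in two ways. Reversing time on $[0,\tau]$ gives $\langle h,G\rangle$. The strong Markov property at $M$ and the lack of memory of $\tau$ give $\sum_v\mu(v)F(v,v)$. This proves~\eqref{eq:pair}.

The choice $G=\one_{\{(x,y)\}}/(\pi(x)\pi(y))$ yields~\eqref{eq:lastexit}. If $F=1$ on the diagonal, then~\eqref{eq:pair} shows that $\langle h,AF\rangle=\varepsilon=\langle h,Ah\rangle$. Hence $\langle F,AF\rangle-\varepsilon=\langle F-h,A(F-h)\rangle\ge0$, which is~\eqref{eq:var}. Finally, $F=\one_{\{(v,v)\}}$ gives $\mu(v)=\pi(v)^2(Ah)(v,v)$, and~\eqref{eq:mubound} follows from $0\le h\le1$.
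\end{proof}

\section{Meeting times on finite combs}\label{sec:combs}

Throughout this section both chains have speed one. A comb is obtained from a base graph by attaching paths, called teeth, to some of its vertices; we allow several teeth at one vertex. The precise form of~\eqref{eq:main1} is as follows.

\begin{thm}\label{thm:harm}
Recall the definition of $\tharm$ from~\eqref{eq:Aldous}.
\begin{enumerate}
\item Every reversible chain on $N$ states satisfies $\tharm\le 81N\,\tmeet$. For the simple random walk on a graph with $N$ vertices and degrees at most $d$, one has $\tharm\le CdN^{1/3}\,\tmeet$.
\item For every integer $J\ge1$ there is a reversible chain on $N=2+J2^{J+1}$ states with
\[
\tharm\ge \frac{cN}{\log^3 N}\,\tmeet .
\]
\item For every integer $J\ge1$ there is a tree with degrees at most $4$ and $N\in[8^J,C8^J]$ vertices, on which the simple random walk satisfies
\[
\tharm\ge\frac{cN^{1/3}}{\log^2N}\,\tmeet .
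\]
\end{enumerate}
Statements (2) and (3) remain true if $\tmix$ is omitted from the definition of $\tharm$.
\end{thm}

\begin{proof}[Proof of (1)]
Write $t_*=\tmeet$, $g=g_{t_*}$, and $R=R_{t_*}$. We first claim that
\begin{equation}\label{eq:harmg}
\sum_x\frac{\pi(x)}{g(x,x)}\le\frac{2e}{\tharm}.
\end{equation}
By the coupling inequality, the distance to stationarity at time $t$ is at most $t_*/t$. Thus $\tmix\le2et_*$. Next, let $(x,y)$ maximize $\psi(x,y)=\varphi_2(x)-\varphi_2(y)$. As $\psi$ vanishes on the diagonal, Dynkin's formula gives
\[
\psi(x,y)=\lambda_2\,\EE_{x,y}\Big[\int_0^M\psi(X_t,Y_t)\,dt\Big]\le\lambda_2t_*\,\psi(x,y),
\]
so that $\lambda_2\ge1/t_*$. By~\eqref{eq:spectral}, for every $x\in V$,
\[
g(x,x)=\sum_i\frac{\varphi_i(x)^2}{\lambda_i+1/t_*}\ge t_*+\frac12\EE_\pi[H_x]\ge\frac{\tmix\vee\EE_\pi[H_x]}{2e},
\]
and~\eqref{eq:harmg} follows. We shall use Lemma~\ref{lem:pair} with $a=b=1$ and $T=t_*/2$. For this choice, Jensen's inequality gives $\varepsilon=\EE_{\pi,\pi}[e^{-2M/t_*}]\ge e^{-2}$. \smallskip

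For the first bound, consider the test function
\[
F(x,y)=\frac{2g(x,y)}{g(x,x)+g(y,y)}\stackrel{\eqref{eq:res}}{=}1-\frac{R(x,y)}{R(x,\partial)+R(y,\partial)} .
\]
It is symmetric, takes values in $[0,1]$, and equals $1$ on the diagonal. The second expression extends it by $F(\partial,y)=0$. Fix $y\in V$, and replace $x$ by $x'$, where $x,x'\in V\cup\{\partial\}$. The numerator and the denominator of the last fraction each change by at most $R(x,x')$. The fraction is at most one and its denominator is at least $g(y,y)$. Therefore
\[
\big(F(x,y)-F(x',y)\big)^2\le|F(x,y)-F(x',y)|\le\frac{2R(x,x')}{g(y,y)} .
\]
We multiply by the conductances and sum over the edges of the network on $V\cup\{\partial\}$. By Foster's theorem,
\[
\cE(F(\cdot,y))+\frac{1}{t_*}\|F(\cdot,y)\|^2\le\frac{2N}{g(y,y)} .
\]
Using the symmetry of $F$, we conclude that
\[
e^{-2}\stackrel{\eqref{eq:var}}{\le}\langle F,AF\rangle=\sum_y\pi(y)\Big(\|F(\cdot,y)\|^2+t_*\,\cE(F(\cdot,y))\Big)\stackrel{\eqref{eq:harmg}}{\le}\frac{4eNt_*}{\tharm}.
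\]
Since $4e^3<81$, the first bound is proved. \smallskip

Now consider a simple random walk. Then $\pi(v)\le d/N$ and $t_*\ge1/2$, so~\eqref{eq:mubound} gives $\mu(v)\le3dt_*\pi(v)/N$. Moreover $(Ag)(x,y)=t_*\one\{x=y\}/\pi(x)$, so~\eqref{eq:pair} gives $\sum_v\mu(v)g(v,v)=t_*$. By the Cauchy-Schwarz inequality and~\eqref{eq:harmg},
\[
e^{-4}\le\varepsilon^2\le t_*\sum_v\frac{\mu(v)}{g(v,v)}\le\frac{6ed\,t_*^2}{N\,\tharm}.
\]
Hence $\tharm/t_*\le Cd\,t_*/N$, which suffices when $t_*\le N^{4/3}$. When $t_*>N^{4/3}$, we use~\eqref{eq:harmg} and then~\eqref{eq:flow} with $k=N\wedge\lceil\sqrt{t_*}\rceil$ and $W\le dN$. This yields the estimate (compare the hitting time bounds of~\cite{OP})
\[
\tharm\le 2e\max_xg(x,x)\le Cd\big(N\sqrt{t_*}+t_*\big)\le CdN^{1/3}t_* . \qedhere
\]
\end{proof}

\subsection{Collisions on the base}

Both examples rely on the following bound. It involves only the hitting times of a set $B$ and the heat kernel inside $B$.

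\begin{lem}\label{lem:base}
Let $\varnothing\ne B\subseteq V$, and suppose that $\EE_x[H_v]\le T$ for all $x\in V$ and $v\in B$. Then
\[
\tmeet\le\frac{8\,I_B}{\pi(B)},\qquad\text{where}\quad I_B=\max_{y\in B}\int_0^{4T}\sum_{v\in B}\pi(v)\,q_t(y,v)^2\,dt .
\]
\end{lem}

\begin{proof}
Consider the weighted collision time
\[
\mathcal{Z}=\int_0^{4T}\frac{\one\{X_t=Y_t\in B\}}{\pi(X_t)}\,dt .
\]
Since $q_s(v,v)\ge1$, for $t\ge2T$, $x\in V$, and $v\in B$ we have
\[
q_t(x,v)=\EE_x\big[q_{t-H_v}(v,v);H_v\le t\big]\ge\PP_x(H_v\le t)\ge\tfrac12 .
\]
Consequently $\EE_{x,y}[\mathcal{Z}]\ge T\pi(B)/2$ for all $x,y\in V$. On the other hand, the strong Markov property at the first collision in $B$ gives $\EE_{x,y}[\mathcal{Z}]\le\PP_{x,y}(M\le4T)\,I_B$. So in each time interval of length $4T$ the chains meet with conditional probability at least $T\pi(B)/(2I_B)$, and the claim follows.
\end{proof}

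\subsection{A weighted comb with short teeth}

Let $K=2^J$. The base consists of two vertices $o$ and $o'$ of mass $1$, joined by an edge of weight $1$. For each $j\in\{1,\dots,J\}$, we attach $K$ teeth of type $j$ to each base vertex. A tooth of type $j$ is a single edge of weight $2^{-j}$, whose tip has mass $2^j/K$. The chain jumps from $x$ along an edge at a rate equal to the weight of the edge divided by the mass of $x$.

There are $N=2+2JK$ states, and the total mass is $W=4K-2$. The chain is reversible, and $\pi$ and $\kappa$ are obtained by dividing masses and weights by $W$.

\begin{lem}\label{lem:star}
For $1/K\le t\le K$, one has $q_t(o,o)\le24\sqrt{K/t}$.
\end{lem}

\begin{proof}
In the network defining $R_t$, a tooth of type $j$ at $o$ provides a path from $o$ to $\partial$ of resistance $W(2^j+tK2^{-j})$. There are $K$ such paths in parallel, so
\[
g_t(o,o)\le W\big(2^j/K+t2^{-j}\big).
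\]
Since $1\le\sqrt{Kt}\le K$, there is $j\in\{1,\dots,J\}$ with $\sqrt{Kt}\le2^j\le2\sqrt{Kt}$. For this $j$ we get $g_t(o,o)\le3W\sqrt{t/K}\le12\sqrt{Kt}$. It remains to apply~\eqref{eq:HK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm} (2)]
By~\eqref{eq:tree}, $\EE_x[H_o]\le 4^J/K+W/2\le3K$ for every $x$. We apply Lemma~\ref{lem:base} with $B=\{o\}$ and $T=3K$. For $t\le1/K$ we use $q_t(o,o)\le1/\pi(o)\le4K$. For $t\ge K$ we use $q_t(o,o)\le q_K(o,o)\le24$. Together with Lemma~\ref{lem:star}, this gives
\[
\tmeet\le8\int_0^{12K}q_t(o,o)^2\,dt\le CK+C\int_{1/K}^K\frac{K}{t}\,dt\le CJK .
\]

We turn to the hitting times. Say that a tip has the type of its tooth, and that $o$ and $o'$ have type $0$. The vertices of type $j$ have total $\pi$-measure $2^{j+1}/W$. If $x$ has type $j$, then $\EE_\pi[H_x]\ge2^jW/4$. Indeed, it suffices to keep a single term in~\eqref{eq:tree}, namely the base edge if $j=0$ and the edge at $x$ otherwise. It follows that
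\[
\frac1{\tharm}\le\sum_x\frac{\pi(x)}{\EE_\pi[H_x]}\le\frac{8(J+1)}{W^2}\le\frac{CJ}{K^2}.
\]
Thus $\tharm/\tmeet\ge cK/J^2\ge cN/\log^3N$.
\end{proof}

\subsection{A comb of bounded degree}

Again let $K=2^J$. The base now consists of two complete binary trees of depth $2J$, whose roots are joined by a path with $K$ edges. We attach one tooth of length $K^2$ to each of the $2K$ vertices at depth $J$. The result is a tree with degrees at most $4$ and
\[
N=2K^3+4K^2+K-3
\]
vertices, on which we run the simple random walk. Let $B$ be the vertex set of the first binary tree. Then $W=2(N-1)$ is of order $K^3$, and $\pi(B)$ is of order $1/K$.

\begin{lem}\label{lem:comb}
For $1\le t\le K^4$ and $y,v\in B$,
\[
g_t(y,y)\le3W\Big(J+\frac{\sqrt t}{K}\Big),\qquad q_t(y,v)\le6W\Big(\frac Jt+\frac1{K\sqrt t}\Big).
\]
\end{lem}

\begin{proof}
Let $o$ be the root of $B$, so that $R_t(y,o)\le2JW$. We construct a unit flow from $o$ to $\partial$. It splits evenly down to depth $J$, which costs energy at most $W$. The foot of each of the $K$ teeth then receives $1/K$. We pass this amount to $\partial$ as in~\eqref{eq:flow}, using the lowest $k=\lceil\sqrt t\rceil\le K^2$ vertices of the tooth, foot included. The teeth contribute energy at most $K\cdot K^{-2}\cdot3W\sqrt t$ in total. By the triangle inequality,
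\[
g_t(y,y)=R_t(y,\partial)\le W\big(2J+1+3\sqrt t/K\big).
\]
This proves the first estimate, and the second follows from~\eqref{eq:HK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm} (3)]
The path from any $x\in V$ to any $v\in B$ descends through at most $K^2$ edges of a tooth, and then uses at most $K+4J$ edges of the base. In~\eqref{eq:tree}, each edge of the first kind contributes at most $2K^2$, and each edge of the second kind at most $W$. Hence Lemma~\ref{lem:base} applies with $T=CK^4$.

Fix $y\in B$ and put $t_0=JK^2\le K^4$. We split the integral in $I_B$ at $t_0$ and at $K^4$. Since $\sum_{v\in V}\pi(v)q_t(y,v)^2=q_{2t}(y,y)\le q_t(y,y)$, the first part is at most
\[
\int_0^{t_0}q_t(y,y)\,dt\le e\,g_{t_0}(y,y)\le CJW .
\]
By Lemma~\ref{lem:comb} and the bound $\pi(B)W\le CK^2$, the second part is at most
\[
C\pi(B)W^2\int_{t_0}^{K^4}\Big(\frac{J^2}{t^2}+\frac1{K^2t}\Big)dt\le CJW .
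\]
For $t\ge K^4$ and $v\in B$, monotonicity, \eqref{eq:HK}, and Lemma~\ref{lem:comb} give $q_t(y,v)\le\max_{u\in B}q_{K^4}(u,u)\le C$. So the third part is at most $C\pi(B)K^4\le CW$. Altogether $I_B\le CJW$, and
\[
\tmeet\le CJK^4 .
\]

Each binary tree, together with its teeth, has $\pi$-measure at least $1/4$. Keeping in~\eqref{eq:tree} only the edges of the connecting path, we get $\EE_\pi[H_x]\ge KW/16$ for every $x$. If $x$ lies at height $\ell\ge1$ in a tooth, keeping the $\ell$ edges below $x$ gives $\EE_\pi[H_x]\ge\ell W/16$. The base has at most $CK^2$ vertices and $\pi(x)\le4/W$. Therefore
\[
\frac1{\tharm}\le\sum_x\frac{\pi(x)}{\EE_\pi[H_x]}\le\frac{C}{W^2}\Big(\frac{K^2}{K}+K\sum_{\ell=1}^{K^2}\frac1\ell\Big)\le\frac{CJ}{K^5}.
\]
We conclude that $\tharm/\tmeet\ge cK/J^2\ge cN^{1/3}/\log^2N$.
\end{proof}

\section{Collisions in the presence of a third chain}\label{sec:three}

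Let $X,Y,Z$ be independent copies of a reversible chain, each started from $\pi$, with speeds $s_X,s_Y,s_Z\ge0$ such that $s_X+s_Y>0$. We denote the three meeting times by $M^{XY}$, $M^{XZ}$, and $M^{YZ}$, and study
\[
p=\PP\big(M^{XY}\le M^{XZ}\wedge M^{YZ}\big).
\]

\begin{thm}\label{thm:three}
The following trichotomy holds.
\begin{enumerate}
\item If $s_Xs_Y=0$ and $s_Z>0$, then the infimum of $p$ over all reversible chains is zero.
\item If $s_Xs_Y=0$ and $s_Z=0$, then $p\ge1/3$ for every reversible chain.
\item If $s_Xs_Y>0$, then every reversible chain satisfies
\[
p\ge\frac{\theta^{5/2}}{27},\qquad\text{where}\quad\theta=\frac{s_X\wedge s_Y}{s_X\vee s_Y\vee s_Z}.
\]
\end{enumerate}
\end{thm}

The substance of the theorem is (3). Statement (1) is proved in~\cite{AOPS} for the speeds $(1,0,1)$, and (2) is a consequence of symmetry.

\begin{proof}[Proof of (1) and (2)]
We may assume that $s_Y=0$. For (1), take a star with center $o$ and $n$ leaves. Each leaf jumps to $o$ at rate $1$, and $o$ jumps at total rate $1/\delta$ to a uniformly chosen leaf. Then $\pi(o)\le\delta$. Let $\nu$ be the number of sojourns of $X$ in the leaves before $X$ and $Z$ are first together at $o$. This number is almost surely finite, and its law does not depend on $n$. If $M^{XY}\le M^{XZ}$, then $Y$ sits either at $o$ or at a leaf visited in one of these sojourns. Hence $p\le\delta+\EE[1\wedge(\nu/n)]$. We let $n\to\infty$ and then $\delta\to0$.

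For (2), put $\rho=\sum_x\pi(x)^2$. Then $p\ge\PP(M^{XY}=0)=\rho$. On the event $\{Y_0\ne Z_0\}$ we have $M^{YZ}=\infty$, so exchanging $Y$ and $Z$ shows that $p\ge(1-\rho)/2$. The larger of the two bounds is at least $1/3$.
\end{proof}

\subsection{The energy of the meeting place}

The main step is the next estimate. It says that when meeting is unlikely, the law of the meeting place has small energy for the truncated Green kernel.

\begin{lem}\label{lem:energy}
In the setting of~\eqref{eq:hmu}, let $k_a(x,y)=\EE[q_{a\tau}(x,y)]=g_{aT}(x,y)/(aT)$. Then
\[
\sum_{x,y}\mu(x)\mu(y)k_a(x,y)\le\Big(1\vee\frac ba\Big)^{1/2}\varepsilon^{3/2}.
\]
\end{lem}

\begin{proof}
Set $\mu_{ij}=\sum_v\mu(v)\varphi_i(v)\varphi_j(v)$. We evaluate~\eqref{eq:lastexit} on the diagonal, where $h=1$, and integrate against $\mu$. By~\eqref{eq:spectral},
\[
\varepsilon=\sum_{x,y}\mu(x)\mu(y)\,\EE\big[q_{a\tau}(x,y)q_{b\tau}(x,y)\big]=\sum_{i,j}\frac{\mu_{ij}^2}{1+aT\lambda_i+bT\lambda_j}.
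\]
We also have $k_a(x,y)=\sum_i\varphi_i(x)\varphi_i(y)/(1+aT\lambda_i)$. Comparing term by term gives
\[
\sum_{x,y}\mu(x)\mu(y)k_a(x,y)^2=\sum_{i,j}\frac{\mu_{ij}^2}{(1+aT\lambda_i)(1+aT\lambda_j)}\le\Big(1\vee\frac ba\Big)\varepsilon .
\]
The claim follows from the Cauchy-Schwarz inequality, since $\mu\otimes\mu$ has total mass $\varepsilon^2$.
\end{proof}

\begin{lem}\label{lem:order}
Suppose that $s_Xs_Y>0$. Let $\tau$ be an independent exponential time of mean $T$, and put $\varepsilon=\PP(M^{XY}\le\tau)$. Then
\[
\PP\big(M^{XZ}\le M^{XY}\le\tau\big)\le\theta^{-5/4}\varepsilon^{3/2}.
\]
\end{lem}

\begin{proof}
Let $h$ and $\mu$ be as in~\eqref{eq:hmu} for the pair $(X,Y)$. Let $\mu'$ and $\varepsilon'$ be the corresponding objects for the pair $(X,Z)$, and write $k=k_{s_X}$. Since $s_Z\le s_Y/\theta$ and $\theta\le1$, the quadratic form in~\eqref{eq:var} for $(X,Z)$ is at most $1/\theta$ times the one for $(X,Y)$. Hence
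\begin{equation}\label{eq:epsprime}
\varepsilon'\le\varepsilon/\theta .
\end{equation}

The chain $Y$ is stationary and independent of $(X,Z,\tau)$. Given $(X,Z,\tau)$, its position at time $M^{XZ}$ therefore has law $\pi$. On the event in the statement, $X$ and $Y$ meet during $[M^{XZ},\tau]$. By the strong Markov property at $M^{XZ}$ and the lack of memory of $\tau$,
\[
\PP\big(M^{XZ}\le M^{XY}\le\tau\big)\le\sum_{x,y}\mu'(x)\pi(y)h(x,y)\stackrel{\eqref{eq:lastexit}}{=}\sum_{x,v}\mu'(x)\mu(v)k(x,v).
\]
As $k$ is positive definite, the right-hand side is at most the geometric mean of the $k$-energies of $\mu'$ and $\mu$. Both $s_Y/s_X$ and $s_Z/s_X$ are at most $1/\theta$. Lemma~\ref{lem:energy} thus bounds this geometric mean by $\theta^{-1/2}(\varepsilon\varepsilon')^{3/4}$, and we conclude with~\eqref{eq:epsprime}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:three} (3)]
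Let $\varepsilon=\theta^{5/2}/9$. If $\PP(M^{XY}=0)\ge\varepsilon$, there is nothing to prove. Otherwise, note that $\PP(M^{XY}\le\tau)=\EE[e^{-M^{XY}/T}]$ is continuous in $T$. It tends to $\PP(M^{XY}=0)$ as $T\to0$ and to $1$ as $T\to\infty$, so we can choose $T$ for which it equals $\varepsilon$. We apply Lemma~\ref{lem:order} twice, the second time with $X$ and $Y$ exchanged, and find
\[
p\ge\varepsilon-2\theta^{-5/4}\varepsilon^{3/2}=\frac{\varepsilon}{3}=\frac{\theta^{5/2}}{27}. \qedhere
\]
\end{proof}

\section{Meeting and coalescence of non-reversible chains}\label{sec:nonrev}

We now allow an arbitrary irreducible chain. Let $\mathcal{R}$ be the largest effective resistance between two states for the symmetrized conductances~\eqref{eq:form}. Equivalently, $\mathcal{R}$ is the smallest constant such that
\begin{equation}\label{eq:osc}
(\max f-\min f)^2\le\mathcal{R}\,\cE(f)\qquad\text{for all }f:V\to\mathbb{R}.
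\end{equation}

\begin{thm}\label{thm:nonrev}
Every irreducible chain on $N$ states satisfies
\begin{enumerate}
\item $\mathcal{R}\le2(N-1)\thit$,
\item $\tmeet\le\frac32\mathcal{R}$ and $\tcoal\le68\,\mathcal{R}$.
\end{enumerate}
\end{thm}

Combining the two parts gives~\eqref{eq:main3}. For a reversible chain $\mathcal{R}$ is the maximal commute time, so (2) contains the main result of~\cite{Oli}.

\begin{proof}[Proof of (1)]
Let $\varnothing\ne S\subsetneq V$. The long-run frequency of jumps out of $S$ equals that of jumps into $S$. Both are therefore equal to $\kappa(S,S^c)=\sum_{x\in S,\,y\notin S}\kappa(x,y)$. Fix $x\in S$ and $y\notin S$. Round trips between $x$ and $y$ occur with frequency $1/(\EE_x[H_y]+\EE_y[H_x])$, and each contains a jump out of $S$. Hence $\kappa(S,S^c)\ge1/(2\thit)$.

Given $f$, order the states so that $f(x_1)\le\dots\le f(x_N)$. Put $S_i=\{x_1,\dots,x_i\}$ and $d_i=f(x_{i+1})-f(x_i)$. For $j<l$ we have $(f(x_l)-f(x_j))^2\ge\sum_{j\le i<l}d_i^2$, and so
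\[
\cE(f)\ge\sum_{i=1}^{N-1}\kappa(S_i,S_i^c)\,d_i^2\ge\frac{(\max f-\min f)^2}{2(N-1)\thit}. \qedhere
\]
\end{proof}

\subsection{Hitting a moving target}

Let $\gamma:[0,\infty)\to V$ be a deterministic right-continuous path with finitely many jumps in bounded intervals, and let $\sigma=\inf\{t\ge0:X_t=\gamma_t\}$. For reversible chains, a bound like the first one in~\eqref{eq:target} is the meeting time lemma of~\cite{Oli}.

\begin{lem}\label{lem:target}
For all $t\ge0$ and $x\in V$,
\begin{equation}\label{eq:target}
\PP_\pi(\sigma>t)\le e^{-t/\mathcal{R}},\qquad\PP_x(\sigma>t)\le e^{1/2-t/\mathcal{R}}.
\end{equation}
In addition, $q_t(x,y)\ge1/2$ for all $x,y\in V$ and $t\ge2\mathcal{R}$.
\end{lem}

\begin{proof}
For any initial law, set $f_t(y)=\PP(X_t=y,\sigma>t)/\pi(y)$ and $u(t)=\|f_t\|^2$. Then $\PP(\sigma>t)\le\sqrt{u(t)}$. At a jump of $\gamma$, one value of $f_t$ is set to zero, so $u$ cannot increase. Between jumps, $f_t$ vanishes at $\gamma_t$ and solves $\partial_tf_t=L^*f_t$ elsewhere, where $L^*$ is the adjoint of $L$ in $L^2(\pi)$. Thus $u'=-2\cE(f_t)$.

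Since $\min f_t=0$, the inequality~\eqref{eq:osc} gives $\cE(f_t)\ge(\max f_t)^2/\mathcal{R}$. Clearly $u\le(\max f_t)^2$. Also $u\le\max f_t$, because $\langle f_t,1\rangle\le1$. Consequently, between jumps,
\[
u'\le-\frac{2}{\mathcal{R}}\,(u\vee u^2).
\]
Under $\PP_\pi$ we have $u(0)\le1$, and hence $u(t)\le e^{-2t/\mathcal{R}}$. Under $\PP_x$, the quadratic term gives $u(t)\le\mathcal{R}/(2t)$, so $u(\mathcal{R}/2)\le1$. The linear term then gives $u(t)\le e^{1-2t/\mathcal{R}}$ for $t\ge\mathcal{R}/2$. For smaller $t$ the second bound in~\eqref{eq:target} is trivial, and~\eqref{eq:target} is proved.

For the last claim, let $f_t=q_t(x,\cdot)$ and $w(t)=\|f_t-1\|^2$. Then $w=\langle f_t,f_t-1\rangle\le\max f_t-\min f_t$. Hence $w'=-2\cE(f_t)\le-2w^2/\mathcal{R}$, and $w(t)\le\mathcal{R}/(2t)$. The time-reversed chain has the same Dirichlet form, so the same bound holds for $\|q_t(\cdot,y)-1\|^2$. For $t\ge\mathcal{R}$ we obtain
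\[
|q_{2t}(x,y)-1|=\big|\langle q_t(x,\cdot)-1,\,q_t(\cdot,y)-1\rangle\big|\le\frac{\mathcal{R}}{2t}\le\frac12 . \qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nonrev} (2)]
Conditioning on the path of $Y$ and using~\eqref{eq:target}, we get
\[
\tmeet\le\int_0^\infty\big(1\wedge e^{1/2-t/\mathcal{R}}\big)\,dt=\tfrac32\mathcal{R}.
\]

For the coalescence time, we first observe that every initial law $\nu\ge\pi/2$ satisfies
\begin{equation}\label{eq:warm}
\PP_\nu(\sigma>s\mathcal{R})\le e^{-s/4},\qquad s\ge0.
\end{equation}
For $s\ge1$ this follows from the second bound in~\eqref{eq:target}. For $s\le1$, the first bound shows that the probability is at most $(1+e^{-s})/2=e^{-s/2}\cosh(s/2)\le e^{-s/4}$.

We now use the division into epochs from~\cite{Oli}. Start independent particles labeled $1,\dots,N$, one at each state. A particle has level $j$ if its label lies in $[2^j,2^{j+1})$, so the highest level is $m=\lfloor\log_2N\rfloor$. Beginning at time $2\mathcal{R}$, we run consecutive epochs numbered $m,m-1,\dots,1$, where epoch $j$ has length $16j2^{-j}\mathcal{R}$. All of them are over by time $34\mathcal{R}$. During epoch $j$, a particle of level $j$ is removed as soon as it shares its site with a particle of lower level. No other removals take place.

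Fix a particle of level $j\ge1$ and condition on its trajectory, continued beyond removal. The $2^j-1\ge2^{j-1}$ particles of lower level are independent, and all of them are present throughout epoch $j$. By Lemma~\ref{lem:target}, each has law at least $\pi/2$ when the epoch starts. By~\eqref{eq:warm}, the fixed particle survives its epoch with probability at most $e^{-2j}$. So the probability that some particle other than the first is left at time $34\mathcal{R}$ is at most
\[
\sum_{j\ge1}2^je^{-2j}<\tfrac12 .
\]
By Lemma~\ref{lem:compare}, the coalescing system started from any non-empty subset of $V$ is reduced to one particle by time $34\mathcal{R}$ with probability at least $1/2$. The Markov property now gives $\tcoal\le68\,\mathcal{R}$.
\end{proof}

\appendix

\section{A comparison for coalescing particles}\label{app}

Ignoring some meetings can only delay coalescence. This principle is used in~\cite{Oli}, and we give a proof to make clear that reversibility plays no role. For $\varnothing\neq S\subseteq V$, let $v(S,t)$ be the probability that the coalescing system started from $S$ has at least two particles at time $t$. Driving all initial sets by the same Poisson processes of jumps shows that $v(S,t)$ is non-decreasing in $S$.

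\begin{lem}\label{lem:compare}
Start independent copies of the chain, one at each state. Suppose that particles are removed at stopping times, and only when they share their site with a particle that is kept at that time. Let $S_t$ be the set of occupied sites. Then $v(S,T)\le\PP(|S_T|\ge2)$ for all $\varnothing\ne S\subseteq V$ and $T\ge0$.
\end{lem}

\begin{proof}
Removals do not change $S_t$. Suppose that $S_t=U$, and write $v(\cdot)=v(\cdot,T-t)$. For $x\in U$ and $y\ne x$, jumps from $x$ to $y$ contribute
\[
Q(x,y)\big(v((U\setminus\{x\})\cup\{y\})-v(U)\big)
\]
to the generator of the coalescing system applied to $v$. If $x$ carries exactly one particle, they contribute the same amount to the drift of $v(S_t,T-t)$. If $x$ carries $k\ge2$ particles, they contribute
\[
kQ(x,y)\big(v(U\cup\{y\})-v(U)\big),
\]
which is at least as large by monotonicity. By the backward equation for $v$, the process $v(S_t,T-t)$, $0\le t\le T$, is therefore a submartingale. Hence
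\[
v(S,T)\le v(V,T)\le\EE[v(S_T,0)]=\PP(|S_T|\ge2). \qedhere
\]
\end{proof}

\end{document}
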